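# Achievable Sum Rate of Polynomial-Time MIMO Receivers: Optimality of the Linear MMSE Filter

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks how much of the rate lost by linear minimum mean-squared error (MMSE) receivers in multiple-input multiple-output (MIMO) systems can be recovered by any receiver of polynomial complexity. Under the learning with errors assumption of lattice cryptography, we show that for large Gaussian-shaped QAM constellations the answer is none. Whenever the error of the linear filter is well above the symbol spacing, the interference is computationally indistinguishable from Gaussian noise. The MMSE sum rate is then the limit for all efficient receivers that decode the streams independently. The result covers correlated Rayleigh fading. We also determine the computational threshold for detecting uniform $K$-QAM over a square Rayleigh channel. It lies at a signal to noise ratio (SNR) of $K^{3/2}$, whereas maximum likelihood needs only $K$. With a fixed fraction fewer receive antennas, no polynomial SNR suffices. The constellation must grow with the array, but an arbitrarily small power of the array size is enough.

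## I. Introduction

The capacity of a MIMO channel grows linearly with the number of antennas [1], but the receiver must separate the streams in order to collect it. No efficient method is known for doing this optimally, and practical systems rely heavily on the linear MMSE filter. McKay, Collings and Tulino [2] wrote the sum rate of this filter as a difference of ergodic mutual informations and used the identity to measure its loss on fading channels (see also [3]). The loss can be unbounded. With fewer receive than transmit antennas the rate saturates as the SNR grows, and in square systems the high SNR power offset diverges with the array size.

A large literature seeks to recover this loss at polynomial cost. Lattice reduction attains full diversity for a fixed array size [4]. Convex relaxation [5] and approximate message passing [6] improve on the linear filter in large arrays, and the latter is optimal for some loads, constellations and noise levels. Lattice reduction also solves heavily overloaded systems when the SNR is exponentially large [7]. There remains a wide range in which maximum likelihood (ML) succeeds and no efficient detector is known. It has been unclear whether the loss in this range is the price of linearity or the price of efficiency.

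Existing lower bounds do not decide the question. NP-hardness [8] concerns worst-case instances. Results for random channels concern particular algorithms, such as sphere decoding [9] and first-order methods [10]. Dean and Goldsmith [11] proposed a link between large-constellation MIMO decoding and lattice problems. Their cryptosystem is broken by zero forcing when the eavesdropper has enough antennas [12]. The closest work concerns learning with errors (LWE) [13] and its continuous version [14], [15]. It yields hardness results for Gaussian mixtures and for sparse regression, where the result for isotropic designs applies when the signal is not identifiable [16]. To our knowledge, no previous result locates the limit of all efficient receivers on a Rayleigh channel.

In this paper, we show that the error covariance of the linear MMSE filter determines this limit for Gaussian-shaped inputs. The main idea is to hide an LWE instance in the directions that the filter estimates poorly, while keeping the distribution of the channel unchanged. We borrow two steps from Gupte, Vafa and Vaikuntanathan [15]: lifting uniform samples to Gaussian ones, and rotating the secret. We also use Peikert's randomized rounding [17]. The use of a kernel is analogous to the duality between knapsacks and LWE [18]. The new ingredients are the embedding in the error covariance and a multiscale decomposition of uniform QAM, which together give sharp thresholds.

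For uncorrelated Rayleigh fading with $N$ transmit antennas, $M$ receive antennas and constellation size $K=N^b$, $0<b<1$, we obtain the following SNR thresholds for a vanishing symbol error rate. They hold up to factors $K^{\epsilon}$, for every $\epsilon>0$.

| System | Sufficient for ML | Threshold for efficient receivers | Attained by |
|---|---|---|---|
| $M=N$, shaped QAM | $K$ | $K^2$ | linear MMSE |
| $M=N$, uniform QAM | $K$ | $K^{3/2}$ | box-constrained least squares |
| $M=\alpha N$, $\alpha<1$, either | $K^{1/\alpha}$ | no polynomial SNR | – |

The lower bounds are conditional on LWE. Some such assumption is needed, since ML detection is efficient if $\mathrm P=\mathrm{NP}$. Under a subexponential form of the assumption, constellations of polylogarithmic size suffice. Constellations of fixed size are not covered.

Section II gives the model and the assumption. Section III presents the general results, and Section IV applies them to Rayleigh fading. Section V concludes. The longer proofs are in the appendices.

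## II. Signal Model and Achievable Sum Rate

Consider the channel
$$\mathbf r=\mathbf H\mathbf a+\mathbf w,\qquad \mathbf w\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I_M),\qquad \mathbf H=\mathbf H_0\mathbf S^{1/2}. \tag{1}$$
The receiver knows $\mathbf H$. The $M\times N$ matrix $\mathbf H_0$ has the same law as $\mathbf H_0\mathbf O$ for every unitary $\mathbf O$. The transmit correlation is deterministic, with $\mathbf I\preceq\mathbf S\preceq\kappa\mathbf I$. This includes separably correlated Rayleigh fading. *Uncorrelated Rayleigh fading* means that $\mathbf H$ has independent $\mathcal{CN}(0,1/N)$ entries. We write $\mathbf h_i$ for column $i$, $\mathbf H_i$ for the remaining columns, and $\mathbf H_J$ for the columns in a set $J$.

Let $\mathbb L$ be the lattice of Gaussian integers and let $\varphi_t(z)=(\pi t)^{-1}e^{-|z|^2/t}$. Let $\mathcal D(\mu,t)$ be the law on $\mathbb L$ with weights proportional to $\varphi_t(k-\mu)$. The symbols are independent and follow one of two laws.

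- *Shaped QAM:* $a_j\sim\mathcal D(0,q^2)$, with size $K=q^2$.
- *Uniform QAM:* $a_j$ is uniform on the points of $\mathbb L$ in the square $\mathcal B=[0,Q-1]^2$, with size $K=Q^2$. Centering the square amounts to a known shift.

In both cases a symbol has entropy $\ln K+O(1)$ and variance $\Theta(K)$. We put $\mathrm{snr}=K/\sigma^2$. Poisson summation gives, for $t\ge1$,
$$Z_t(\mu):=\sum_{k\in\mathbb L}\varphi_t(k-\mu)=\sum_{k\in\mathbb L}e^{-\pi^2t|k|^2}\cos(2\pi\,\mathrm{Re}\,\bar k\mu)=1+O(e^{-\pi^2t}). \tag{2}$$
The first two derivatives of $Z_t$ in $\mu$ are also $O(e^{-\pi^2t})$. Hence $\mathcal D(\mu,t)$ has variance $t+O(t^2e^{-\pi^2t})$. Comparing $\varphi_t$ with $\varphi_{2t}$ shows that it puts mass $O(e^{-u/2})$ on $\{|k-\mu|^2>ut\}$.

For symbols of variance $q^2$, the error covariance, output signal to interference plus noise ratios and sum rate of the MMSE receiver are [2]
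$$\mathbf\Sigma=\left(q^{-2}\mathbf I+\sigma^{-2}\mathbf H^\dagger\mathbf H\right)^{-1},\qquad 1+\gamma_i=\frac{q^2}{\mathbf\Sigma_{ii}},\qquad I^{\rm mmse}=\sum_{i=1}^NE\ln(1+\gamma_i). \tag{3}$$

We let $N\to\infty$, with $M,K,\kappa,\sigma$ and $1/\sigma$ bounded by a power of $N$. *Efficient* means randomized polynomial time, with polynomial advice that may hold the parameters. We assume that $\mathbf H_0$ can be sampled efficiently. As in [14], [15], real numbers are carried to polynomial precision and rounding is suppressed.

A quantity is *negligible* if it is $N^{-\omega(1)}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $X\approx_cY$ if every efficient test has negligible advantage in telling $X$ from $Y$.

Fix an integer $\ell=\ell(N)\le\sqrt N$ with $\ell/\ln N\to\infty$, and a noise level $\beta=\beta(N)\in(0,1]$. Note that $e^{-c\ell}$ is negligible for every fixed $c>0$.

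**Assumption LWE$(\ell,\beta)$.** *Let $\mathbf A$ be uniform on $(\mathbb C/\mathbb L)^{N\times\ell}$, let $\mathbf s$ be uniform on $\{\pm1\}^\ell$, and let $\mathbf e\sim\mathcal{CN}(\mathbf 0,\beta^2\mathbf I)$, all independent. Then*
$$(\mathbf A,\ \mathbf A\mathbf s+\mathbf e\bmod\mathbb L)\approx_c(\mathbf A,\ \mathbf u),$$
*where $\mathbf u$ is uniform and independent of $\mathbf A$.*

Real and imaginary parts give $2N$ ordinary LWE samples with a sign secret on the torus. This form follows from standard decisional LWE by [19] and [15]. Standard LWE follows in turn from the worst-case quantum hardness of approximating shortest lattice vectors within polynomial factors [13]. There are two customary strengths.

- *Polynomial hardness* allows $\ell=\lceil N^\epsilon\rceil$ and $\beta=N^{-c}$, for all fixed small $\epsilon>0$ and all fixed $c>0$.
- *Subexponential hardness* allows $\beta=\ell^{-c}$ and $\ell=\lceil(\ln N)^p\rceil$, for every fixed $c$ and a sufficiently large constant $p$.

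The proofs use only the assumption as displayed.

## III. General Framework for Polynomial-Time MIMO Receivers

### A. Optimality of the MMSE Filter

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\mathbf\Sigma$, and let $\mathbf a_{(i)}$ be $\mathbf a$ without its $i$th entry.

**Theorem 1.** *Assume LWE$(\ell,\beta)$ and shaped QAM. Suppose that, w.o.p.,*
$$\frac1N\sum_{j>\ell}\lambda_j\ge\kappa\ell^3\qquad\text{and}\qquad\lambda_N\ge4\beta^2. \tag{4}$$
*Then, for every stream $i$,*
$$(\mathbf H,\ \mathbf H_i\mathbf a_{(i)}+\mathbf w)\approx_c(\mathbf H,\ \mathbf H_i\tilde{\mathbf a}+\mathbf w),\qquad\tilde{\mathbf a}\sim\mathcal{CN}(\mathbf 0,q^2\mathbf I). \tag{5}$$
*Moreover, $\mathbf\Sigma_{ii}\ge\ell^2$ w.o.p.*

*Proof:* See Appendix II. ∎

The first quantity in (4) is the mean-squared error of the linear filter, less at most $\ell q^2/N$. Under polynomial hardness, the second condition holds whenever $\|\mathbf H\|$ is polynomially bounded.

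The theorem gives an operational converse for (3). Let stream $i$ carry a codeword of polynomial length $T$, produced by an efficient encoder from a uniform message of rate $R$. Let the other streams carry independent shaped symbols. The channel may be constant over blocks of any lengths, and is independent across blocks.

**Corollary 1.** *Under the hypotheses of Theorem 1, consider any efficient decoder with error probability $P_e$. There is an efficient decoder that sees only the channel matrices and the MMSE filter outputs for stream $i$, and whose error probability differs negligibly from $P_e$. If the code has average power at most $q^2$, then*
$$(1-P_e-\delta)R\le E\ln(1+\gamma_i)+1/T, \tag{6}$$
*with $\delta$ negligible.*

*Proof:* Replace the interference by Gaussian interference, one channel use at a time. The remaining uses can be simulated efficiently given the channel matrices. By (5), the error probability of any efficient decoder changes negligibly.

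Put $\mathbf\Omega=\sigma^2\mathbf I+q^2\mathbf H_i\mathbf H_i^\dagger$. The unbiased MMSE output is
$$z=\frac{\mathbf h_i^\dagger\mathbf\Omega^{-1}\mathbf r}{\mathbf h_i^\dagger\mathbf\Omega^{-1}\mathbf h_i}.$$
In the Gaussian model, $z=a_i+\mathcal{CN}(0,q^2/\gamma_i)$. Given $\mathbf H$, the remainder $\mathbf r-\mathbf h_iz$ is Gaussian and independent of $(a_i,z)$. A decoder can therefore simulate the remainder and then run the original decoder. Applying (5) to this new decoder proves the first claim. Fano's inequality for the scalar Gaussian fading channel gives (6). ∎

The same argument shows that any efficient code and decoder for this scalar channel work unchanged on (1). Thus $I^{\rm mmse}$ is the limit when each stream is decoded with the others treated as independent symbols. Receivers that exploit the codes of the other streams, such as successive cancellation, are outside this statement.

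**Corollary 2.** *Under the hypotheses of Theorem 1, let all streams carry shaped QAM. Every efficient estimator satisfies*
$$E|\hat a_i-a_i|^2\ge E\,\mathbf\Sigma_{ii}-\delta,$$
*with $\delta$ negligible. Every efficient detector satisfies $\Pr(\hat a_i=a_i)=O(\ell^{-2})$.*

*Proof:* With Gaussian interference, the posterior law of $a_i$ is $\mathcal D(\mu,\mathbf\Sigma_{ii})$ for some $\mu$, and $\mathbf\Sigma_{ii}\ge\ell^2$ w.o.p. By (2), its variance differs negligibly from $\mathbf\Sigma_{ii}$ and its largest atom is $O(\ell^{-2})$. Both bounds therefore hold in the Gaussian model.

The second transfers directly by (5). For the first, project $\hat a_i$ onto the disc of radius $q\sqrt\ell$, which contains $a_i$ w.o.p., and cap the loss at $4q^2\ell$. The cap has a negligible effect. The capped loss divided by $4q^2\ell$ is the acceptance probability of an efficient test, so (5) applies. ∎

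The bound on the mean-squared error is attained by the linear filter. Condition (4) is also nearly necessary. If $N^{-1}E\,\mathrm{tr}\,\mathbf\Sigma\to0$, then rounding the filter output has vanishing symbol error rate, because a wrong decision requires an error of at least $1/2$.

### B. The General Reduction

Theorem 1 follows from a statement that allows unequal variances. By *labels* we mean a set $J$ of streams, together with centers $\mu_j$ and variances $t_j\ge2\ell$ for $j\in J$. Labels may be random and may include further side information, provided that they are efficiently samplable and independent of $\mathbf H$. Put
$$\mathbf D=\mathrm{diag}(t_j),\qquad\mathbf\Sigma_J=\left(\mathbf D^{-1}+\sigma^{-2}\mathbf H_J^\dagger\mathbf H_J\right)^{-1}.$$

**Definition 1.** A *planting* is an efficient two-stage sampler. Given the labels, its first stage outputs an integer $d\in[\ell,N]$ and a matrix $\mathbf C$ with $d\,\mathbf C\succeq2\ell^2\mathbf I$. Its second stage receives a fresh $|J|\times d$ matrix $\mathbf B$ with independent $\mathcal{CN}(\mathbf 0,\mathbf C)$ columns, and outputs $\mathbf H$. We require that $\mathbf H$ have the law in (1), independently of the labels, and that w.o.p.
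$$\mathbf\Sigma_J\succeq2\left(\mathbf B\mathbf B^\dagger+\beta^2\mathbf I\right). \tag{7}$$

Each diagonal entry of $\mathbf B\mathbf B^\dagger$ is at least $2\ell^2/d$ times a $\mathrm{Gamma}(d)$ variable. A planting therefore implies
$$[\mathbf\Sigma_J]_{jj}\ge\ell^2\quad\text{w.o.p.} \tag{8}$$

**Theorem 2.** *Assume LWE$(\ell,\beta)$ and suppose that a planting exists. Given the labels, let $a_j\sim\mathcal D(\mu_j,t_j)$ and $\tilde a_j\sim\mathcal{CN}(\mu_j,t_j)$ be independent for $j\in J$. Then*
$$(\text{labels},\ \mathbf H,\ \mathbf H_J\mathbf a_J+\mathbf w)\approx_c(\text{labels},\ \mathbf H,\ \mathbf H_J\tilde{\mathbf a}_J+\mathbf w).$$

*Proof:* See Appendix I. ∎

To construct plantings, let $\mathbf S_J$ be the principal submatrix of $\mathbf S$ on $J$. The columns of $\mathbf S^{1/2}$ in $J$ can be written as $\mathbf Y\mathbf S_J^{1/2}$, with $\mathbf Y^\dagger\mathbf Y=\mathbf I$. Let $f_1\le\dots\le f_{|J|}$ be the singular values of $\mathbf H_0\mathbf Y$, including zeros when $|J|>M$.

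**Lemma 1.** *Let $d\in[\ell,|J|]$ be an efficiently computable function of the labels and of $(f_j)$. There is a sampler that satisfies Definition 1, except possibly for (7), and for which*
$$\|\mathbf\Sigma_J^{-1/2}\mathbf B\|^2\le\frac{2\kappa\ell^2}{d}\left(\|\mathbf D^{-1/2}\mathbf S_J^{-1/2}\mathbf G\|^2+\frac{f_d^2}{\sigma^2}\|\mathbf G\|^2\right). \tag{9}$$
*Here, given the labels and $d$, the matrix $\mathbf G$ has independent $\mathcal{CN}(0,1)$ entries. Condition (7) holds if the right side of (9) is at most $1/4$ and $\mathbf\Sigma_J\succeq4\beta^2\mathbf I$.*

*Proof:* See Appendix II. ∎

## IV. Polynomial-Time Receivers in Rayleigh Fading

### A. Optimal Detection

We first confirm that the failures below are computational.

**Proposition 1.** *Consider uncorrelated Rayleigh fading with $M=\alpha N$, $0<\alpha\le1$, and either input law with $K\to\infty$. If $\mathrm{snr}/K^{1/\alpha}\to\infty$, then exhaustive minimum-distance search has vanishing symbol error rate.*

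*Proof:* For shaped QAM, restrict the search to $\|\mathbf x\|^2\le2q^2N$, which contains $\mathbf a$ with probability tending to one. In both cases every error vector has $\|\mathbf z\|^2\le8KN$. Its pairwise error probability is at most
$$E\,e^{-\|\mathbf H\mathbf z\|^2/4\sigma^2}=\left(1+\frac{\|\mathbf z\|^2}{4N\sigma^2}\right)^{-M}.$$
Fix $\epsilon>0$. For $\tau\ge\epsilon$, a volume bound shows that at most $(c_\epsilon\tau)^N$ lattice vectors have $\|\mathbf z\|^2\le\tau N$. The shell $\tau/2<\|\mathbf z\|^2/N\le\tau$ thus contributes at most
$$\left[c_\epsilon\tau(8\sigma^2/\tau)^\alpha\right]^N\le\left[c_\epsilon'K/\mathrm{snr}^\alpha\right]^N.$$
There are $O(\ln N)$ dyadic shells. Hence, with probability tending to one, $\|\mathbf z\|^2\le\epsilon N$ and at most $\epsilon N$ symbols are wrong. ∎

### B. Shaped QAM

**Proposition 2.** *Let $\beta=o(\sigma)$.*

*(a) Consider separably correlated Rayleigh fading, with both correlation matrices of bounded norm and $\kappa$ bounded. If $M\le\alpha N$ for a fixed $\alpha<1$ and $K\ge\ell^4$, then (4) holds w.o.p.*

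*(b) Consider uncorrelated Rayleigh fading with $M=N$ and $1\le\mathrm{snr}\le N^2/4\ell^2$. Both $N^{-1}\mathrm{tr}\,\mathbf\Sigma$ and $N^{-1}\sum_{j>\ell}\lambda_j$ are $\Theta(K/\sqrt{\mathrm{snr}})$ w.o.p. Hence (4) holds w.o.p. if $\mathrm{snr}\le K^2/\ell^7$, while the rounded MMSE filter succeeds if $\mathrm{snr}/K^2\to\infty$.*

*Proof:* In both cases $\|\mathbf H\|=O(1)$ w.o.p., which gives the second condition in (4). In (a), at least $N-M$ eigenvalues of $\mathbf\Sigma$ equal $K$.

In (b), Lemma 2 of Appendix III gives $\lambda_j=\Theta(K\min\{1,j_0^2/j^2\})$ for $j\ge\ell$, where $j_0=N/\sqrt{\mathrm{snr}}\ge2\ell$. Also $\lambda_j\le K$ for all $j$. Both sums are therefore $\Theta(Kj_0)$. ∎

Part (a) shows that the saturation of the overloaded MMSE receiver described in [2] is shared by every efficient receiver. It persists at SNRs where ML detects almost all symbols.

### C. Uniform QAM

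Uniform QAM has edges, which a nonlinear receiver can exploit. The next result determines how much they are worth.

**Theorem 3.** *Consider uncorrelated Rayleigh fading and uniform QAM with $\ell^3\le Q\le N/\ell$.*

*(a) Assume LWE$(\ell,\beta)$ with $\beta=o(\sigma)$. Suppose either that $M=N$ and $\mathrm{snr}\le K^{3/2}/\ell^5$, or that $M\le\alpha N$ for a fixed $\alpha<1$. Then every efficient detector satisfies $\Pr(\hat a_i=a_i)=O(\ell^{-2})$ for every $i$.*

*(b) Suppose that $M=N$ and $\mathrm{snr}\ge K^{3/2}\ell^2$. Then rounding a minimizer of $\|\mathbf r-\mathbf H\mathbf x\|$ over $\mathbf x\in\mathcal B^N$ gives symbol error rate $O(1/\ell)$. This part needs no hardness assumption.*

*Proof:* See Appendix IV. ∎

The detector in (b) is the box relaxation, analyzed for fixed real constellations in [5]. Taking $\ell=\lceil N^\epsilon\rceil$ with $\epsilon$ small gives the table in Section I.

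In terms of rate, ML supports about $\ln\mathrm{snr}$ nats per uncoded stream on the square channel. Efficient receivers support two thirds of this with uniform QAM and one half with shaped QAM. Gaussian shaping, which helps an optimal receiver, thus costs an efficient receiver a fixed fraction of its rate.

## V. Concluding Remarks

Under LWE, the linear MMSE filter is a sufficient statistic for all efficient receivers of large shaped constellations, once its error is well above the symbol spacing. Its sum rate is then a limit on independent decoding by any efficient method. For uniform QAM, the same reduction gives a sharp threshold, which is attained by a convex program.

The hard and easy regimes are separated by a polynomial factor in $\ell$. Under subexponential hardness, this amounts to $O(\ln\ln N)$ nats per stream. Closing this window, treating fixed constellations, and allowing a line-of-sight component remain open.

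## Appendix I: Proof of Theorem 2

For $u\in\mathbb C/\mathbb L$, let $\Psi(u)$ be the law on the coset $u+\mathbb L$ with weights proportional to $\varphi_\ell$. It can be sampled efficiently. If $u$ is uniform, a sample has density $\varphi_\ell/Z_\ell$. By (2), it is then $\mathcal{CN}(0,\ell)$ up to negligible total variation.

We convert an LWE challenge $(\mathbf A,\mathbf b)$ into a sample from one of the two distributions in the theorem. Draw the labels, keep $|J|$ rows of the challenge, and run the first stage of the planting. All statements about distributions below hold up to negligible total variation.

*Step 1: Lifting.* Draw $\rho^2\sim\mathrm{Gamma}(d)$. W.o.p. $\rho^2\ge d/2$, and then $(\rho^2/\ell)\mathbf C\succeq\ell\mathbf I$. Draw a $|J|\times\ell$ matrix $\mathbf E'$ with independent columns of law $\mathcal{CN}(\mathbf 0,(\rho^2/\ell)\mathbf C-\ell\mathbf I)$. Draw $\mathbf F$ entrywise from $\Psi(\mathbf A-\mathbf E')$, and put $\mathbf E=\mathbf E'+\mathbf F$. Then $\mathbf E\equiv\mathbf A\pmod{\mathbb L}$.

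Since $\mathbf A$ is uniform, $\mathbf F$ has independent $\mathcal{CN}(0,\ell)$ entries and is independent of the earlier draws. Hence $(\sqrt\ell/\rho)\mathbf E$ has independent $\mathcal{CN}(\mathbf 0,\mathbf C)$ columns, independently of $\rho$.

*Step 2: Rotation.* Append $d-\ell$ fresh $\mathcal{CN}(\mathbf 0,\mathbf C)$ columns to $(\sqrt\ell/\rho)\mathbf E$ to form $\mathbf B'$. Draw a Haar unitary $\mathbf U$ of size $d$ and put $\mathbf B=\mathbf B'\mathbf U^\dagger$. Run the second stage on $\mathbf B$ to obtain $\mathbf H$.

For the analysis of the LWE case, define
$$\mathbf g=\frac{\rho}{\sqrt\ell}\,\mathbf U\begin{pmatrix}\mathbf s\\ \mathbf 0\end{pmatrix}.$$
Given $(\rho,\mathbf U,\mathbf s)$ and the first stage, $\mathbf B$ still has independent $\mathcal{CN}(\mathbf 0,\mathbf C)$ columns. The vector $\mathbf g$ has norm $\rho$ and a uniform direction. Thus, given the labels and the first stage, $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I_d)$ is independent of $(\mathbf B,\mathbf H,\mathbf e)$. Since $\mathbf s$ has integer entries,
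$$\mathbf B\mathbf g+\mathbf e=\mathbf E\mathbf s+\mathbf e\equiv\mathbf b\pmod{\mathbb L}. \tag{10}$$

*Step 3: Embedding in the estimation error.* Consider the Gaussian model
$$\mathbf r_0=\mathbf H_J\mathbf x+\mathbf w,\qquad\mathbf x\sim\mathcal{CN}(\boldsymbol\mu,\mathbf D-\ell\mathbf I). \tag{11}$$
The posterior of $\mathbf x$ is $\mathcal{CN}(\hat{\mathbf x},\mathbf\Sigma')$, where $\hat{\mathbf x}$ is an explicit affine function of $\mathbf r_0$. Since $t_j\ge2\ell$, we have $\mathbf\Sigma'\succeq\mathbf\Sigma_J/2$. By (7), w.o.p.
$$\mathbf\Sigma''=\mathbf\Sigma'-\mathbf B\mathbf B^\dagger-\beta^2\mathbf I\succeq\mathbf 0.$$
Draw $\mathbf r_0$ from its Gaussian marginal given $\mathbf H$ and the labels. Draw $\boldsymbol\xi\sim\mathcal{CN}(\mathbf 0,\mathbf\Sigma'')$ and compute
$$\mathbf u=\hat{\mathbf x}+\boldsymbol\xi+\mathbf b\bmod\mathbb L.$$

In the LWE case, define $\mathbf x=\hat{\mathbf x}+\boldsymbol\xi+\mathbf B\mathbf g+\mathbf e$. Given the labels and $(\mathbf B,\mathbf H,\mathbf r_0)$, this vector is $\mathcal{CN}(\hat{\mathbf x},\mathbf\Sigma')$. Hence $(\mathbf H,\mathbf x,\mathbf r_0)$ follows (11), and (10) gives $\mathbf u=\mathbf x\bmod\mathbb L$. In the uniform case, $\mathbf u$ is uniform and independent of the labels and $(\mathbf H,\mathbf r_0)$.

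*Step 4: Rounding.* Draw $\mathbf x'$ entrywise from $\Psi(-\mathbf u)$. Output the labels, $\mathbf H$, and $\mathbf r_0+\mathbf H_J\mathbf x'$.

In the LWE case, $x_j+x_j'$ has law $\mathcal D(x_j,\ell)$ given $\mathbf x$, independently over $j$ and independently of $(\mathbf H,\mathbf w)$. By (2), it equals $k\in\mathbb L$ with probability
$$\int\varphi_{t_j-\ell}(x-\mu_j)\frac{\varphi_\ell(k-x)}{Z_\ell(x)}\,dx=\varphi_{t_j}(k-\mu_j)\left(1+O(e^{-\pi^2\ell})\right).$$
Its law is therefore $\mathcal D(\mu_j,t_j)$, and the output has the first distribution in the theorem.

In the uniform case, $\mathbf x'$ is an independent $\mathcal{CN}(\mathbf 0,\ell\mathbf I)$ vector, so the output has the second distribution. The conversion is efficient. A test with non-negligible advantage would thus contradict LWE$(\ell,\beta)$. ∎

## Appendix II: Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* The first stage draws a copy $\mathbf H_0'$ of $\mathbf H_0$. It computes $d$ from the singular values of $\mathbf H_0'\mathbf Y$ and outputs $\mathbf C=(2\kappa\ell^2/d)\mathbf S_J^{-1}$. Then $d\,\mathbf C\succeq2\ell^2\mathbf I$. Let $V$ be spanned by right singular vectors for the $d$ smallest singular values of $\mathbf H_0'\mathbf Y$.

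The second stage puts $\mathbf G=\mathbf C^{-1/2}\mathbf B$. It draws $\mathbf O$ uniformly among the unitary matrices that map the column span of $\mathbf G$ onto $V$, and sets
$$\mathbf H_0=\mathbf H_0'\left(\mathbf Y\mathbf O\mathbf Y^\dagger+\mathbf I-\mathbf Y\mathbf Y^\dagger\right).$$
Given $\mathbf H_0'$ and the labels, the span of $\mathbf G$ is uniformly distributed, so $\mathbf O$ is Haar. By unitary invariance, $\mathbf H_0$ has the required law.

We have $\mathbf H_0\mathbf Y=\mathbf H_0'\mathbf Y\mathbf O$. The singular values $f_j$ are therefore unchanged, and $\|\mathbf H_0\mathbf Y\mathbf G\|\le f_d\|\mathbf G\|$. Since $\mathbf H_J\mathbf B=(2\kappa\ell^2/d)^{1/2}\mathbf H_0\mathbf Y\mathbf G$, expanding $\mathbf B^\dagger\mathbf\Sigma_J^{-1}\mathbf B$ gives (9).

Finally, $\|\mathbf\Sigma_J^{-1/2}\mathbf B\|^2\le1/4$ is equivalent to $\mathbf B\mathbf B^\dagger\preceq\mathbf\Sigma_J/4$. Together with $\beta^2\mathbf I\preceq\mathbf\Sigma_J/4$, this gives (7). ∎

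*Proof of Theorem 1.* Take $\mu_j=0$ and $t_j=q^2$. Note that (4) forces $q^2\ge\ell^3\ge2\ell$. Let $J$ contain either all streams or all but stream $i$.

Put $\tilde\lambda_j=(q^{-2}+f_j^2/\sigma^2)^{-1}$, and choose $d\ge\ell$ to maximize $d\tilde\lambda_d$. Since $\mathbf S_J\succeq\mathbf I$, the singular values of $\mathbf H_J$ are at least those of $\mathbf H_0\mathbf Y$. Interlacing then gives $\tilde\lambda_j\ge\lambda_{j+1}$. By (4),
$$N\kappa\ell^3\le\sum_{j\ge\ell}\tilde\lambda_j\le d\tilde\lambda_d(1+\ln N).$$
W.o.p. $\|\mathbf G\|^2=O(N)$. The right side of (9) is therefore at most
$$\frac{2\kappa\ell^2\|\mathbf G\|^2}{d\tilde\lambda_d}=O\!\left(\frac{\ln N}{\ell}\right)=o(1).$$
Also $\mathbf\Sigma_J^{-1}$ is a principal submatrix of $\mathbf\Sigma^{-1}$, so $\mathbf\Sigma_J\succeq\lambda_N\mathbf I\succeq4\beta^2\mathbf I$.

A planting thus exists for both choices of $J$. Theorem 2 with stream $i$ omitted gives (5). Equation (8) with all streams included gives $\mathbf\Sigma_{ii}\ge\ell^2$. ∎

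## Appendix III: Estimates for Gaussian Matrices

The following estimates are standard in substance; see [20], [21]. We include short proofs for the complex case.

**Lemma 2.**

*(a) Let $\mathbf G$ have $d$ columns and independent $\mathcal{CN}(0,1)$ entries, and fix $\mathbf\Lambda\succeq\mathbf 0$. With probability at least $1-2e^{-d}$,*
$$\|\mathbf G^\dagger\mathbf\Lambda\mathbf G-(\mathrm{tr}\,\mathbf\Lambda)\mathbf I\|=O\!\left(\sqrt{d\|\mathbf\Lambda\|\,\mathrm{tr}\,\mathbf\Lambda}+d\|\mathbf\Lambda\|\right).$$

*(b) Let $\mathbf X$ be $n\times(n-r)$ with independent $\mathcal{CN}(0,1/n)$ entries. Its smallest singular value is at least $(r+1)/4n$ with probability at least $1-2^{-r-1}$. Each diagonal entry of $(\mathbf X^\dagger\mathbf X)^{-1}$ is distributed as $n/\mathrm{Gamma}(r+1)$.*

*(c) If $r=0$, the $j$th smallest singular value of $\mathbf X$ is at least $j/4n$ with probability at least $1-2^{-j}$. For $n=N$, it is $O(j/N)$ for all $j\ge\ell$ w.o.p.*

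*Proof:* Part (a) is Bernstein's inequality for a fixed unit vector, followed by a union bound over a $1/4$-net.

For (b), consider the Laguerre density of the eigenvalues of $n\mathbf X^\dagger\mathbf X$. Let $x$ be the smallest eigenvalue, and bound each factor $(y-x)^2$ by $y^2$. Integrating out the other eigenvalues bounds the density of $x$ by
$$\frac{n!\,x^r}{(n-r-1)!\,r!\,(r+1)!}.$$
Its distribution function is therefore at most $(e^2nx/(r+1)^2)^{r+1}$. Take $x=(r+1)^2/16n$. For the last claim, a diagonal entry of the inverse is the reciprocal squared distance from one column to the span of the others.

The lower bound in (c) follows from (b) after deleting $j-1$ columns. For the upper bound, put $r=Lj$ with $L$ a large constant. If $r>N/2$, use $\|\mathbf X\|=O(1)$. Otherwise, let $\mathbf X_1$ contain the first $N-r$ columns and $\mathbf X_2$ the next $j$. Consider the $j$-dimensional space of vectors
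$$\mathbf z=(-\mathbf X_1^+\mathbf X_2\mathbf v,\ \mathbf v,\ \mathbf 0),$$
where $\mathbf X_1^+$ is the pseudoinverse. The vector $\mathbf X\mathbf z$ is the projection of $\mathbf X_2\mathbf v$ onto an independent $r$-dimensional space. By (a), $\|\mathbf X\mathbf z\|^2=O(r/N)\|\mathbf v\|^2$.

By (b), the matrix $\mathbf\Lambda=(\mathbf X_1^+)^\dagger\mathbf X_1^+$ satisfies $\mathrm{tr}\,\mathbf\Lambda\ge N^2/6r$ and $\|\mathbf\Lambda\|\le16N^2/r^2$ w.o.p. For large $L$, part (a) gives $\|\mathbf z\|^2\ge(N/12r)\|\mathbf v\|^2$. Hence $\|\mathbf X\mathbf z\|=O(j/N)\|\mathbf z\|$ on this space. ∎

## Appendix IV: Proof of Theorem 3

### A. Hardness

*Step 1: Uniform QAM as a Gaussian mixture.* For $p\ge0$, put $\tau_p=4^p\ell^3$. Let $\mathcal B_p$ consist of the points of $\mathcal B$ at distance at least $\sqrt{\ell\tau_p}$ from its boundary. Only finitely many of these sets are nonempty.

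For each stream $j\ne i$, run an independent complex Brownian motion $W$ with $E|W(t)|^2=t$, and put $m_p=a_j+W(\tau_p)$. If $m_p\in\mathcal B_p$ for some $p$, take the largest such $p$, put $j$ in $J$, and set $(\mu_j,t_j)=(m_p,\tau_p)$. Otherwise, reveal $a_j$ as part of the labels.

The event that $p$ is selected depends only on $m_p$ and on later increments of $W$. Given the label, $a_j$ therefore has law $\mathcal D(\mu_j,t_j)$ conditioned on $\mathcal B$. This conditioning changes the law by $O(e^{-\ell/2})$ in total variation, because $\mu_j\in\mathcal B_p$.

Put $\theta=\ell^2/Q\le1/\ell$. Since $a_j$ is uniform,
$$\Pr(m_p\notin\mathcal B_p)=O\big(\sqrt{\ell\tau_p}/Q\big)=O(2^p\theta).$$
A symbol is revealed only if $m_0\notin\mathcal B_0$, and level $p$ is selected only if $m_{p+1}\notin\mathcal B_{p+1}$. Hence
$$\Pr(j\notin J)=O(\theta),\qquad E\left[\mathbf 1_{j\in J}\,\ell^3/t_j\right]=\sum_{p\ge0}O(2^p\theta)4^{-p}=O(\theta).$$
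The variables in these two expectations lie in $[0,1]$, and $\theta N\ge\ell$. Chernoff's bound gives, w.o.p.,
$$N-|J|=O(\theta N),\qquad\mathrm{tr}\,\mathbf D^{-1}=O(\theta N/\ell^3). \tag{12}$$
In addition, $\|\mathbf D^{-1}\|\le\ell^{-3}$.

*Step 2: Planting.* Apply Lemma 1 with $\mathbf S=\mathbf I$ and $d=\lceil\theta N\rceil$. By (12) and Lemma 2(a), w.o.p.
$$\|\mathbf D^{-1/2}\mathbf G\|^2=O(d/\ell^3),\qquad\|\mathbf G\|^2=O(N).$$

If $M=N$, interlacing bounds $f_d$ by the $(d+N-|J|)$th smallest singular value of $\mathbf H$. Lemma 2(c) gives $f_d=O(\theta)$. Since $\sigma^2\ge\ell^5/Q$, the right side of (9) is
$$O\!\left(\frac1\ell+\frac{\ell^4}{Q\sigma^2}\right)=O(1/\ell).$$
If $M\le\alpha N$, then $|J|-M\ge d$ for large $N$. Hence $f_d=0$ and the same bound holds.

In both cases $\|\mathbf H\|=O(1)$ and $\beta=o(\sigma)$, so $\mathbf\Sigma_J\succeq4\beta^2\mathbf I$. A planting therefore exists. The same estimates give a planting for $J\cup\{i\}$ with $t_i=\ell^3$.

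*Step 3: Detection.* Given a sample from Theorem 2, an efficient test can add the contributions of the revealed symbols and of a fresh uniform $a_i$. It can then run the detector and check its answer. The success probability of the detector thus changes negligibly when the symbols in $J$ are made Gaussian.

In the Gaussian model, a detector that knows the labels has a sufficient statistic $a_i+\mathcal{CN}(0,\nu)$, where
$$\frac1\nu=\mathbf h_i^\dagger\left(\sigma^2\mathbf I+\mathbf H_J\mathbf D\mathbf H_J^\dagger\right)^{-1}\mathbf h_i=\frac1{[\mathbf\Sigma_{J\cup\{i\}}]_{ii}}-\frac1{t_i}.$$
By (8), $\nu\ge\ell^2$ w.o.p. The best possible success probability is
$$\frac1{Q^2}\int\max_{k\in\mathcal B\cap\mathbb L}\varphi_\nu(z-k)\,dz\le\frac1{\pi\nu Q^2}\int e^{-\mathrm{dist}(z,\mathcal B)^2/\nu}\,dz\le\left(\frac1{\sqrt{\pi\nu}}+\frac1Q\right)^2.$$
This is $O(\ell^{-2})$. ∎

### B. Achievability

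Here $\sigma^2Q\le\ell^{-2}$. All estimates below hold w.o.p.

Condition on $\mathbf a$. Let $b$ be the number of symbols on the boundary of $\mathcal B$, so that $N/Q\le b\le8N/Q$. Split $\mathbf H=[\mathbf X_1,\mathbf X_2]$ into interior and boundary columns. Split the error $\mathbf z$ of the minimizer as $(\mathbf z_1,\mathbf z_2)$ accordingly.

Multiply each boundary column by a suitable unit of $\mathbb L$, and the corresponding coordinate of $\mathbf z$ by its inverse. This preserves the law of $\mathbf H$, and the box constraint then implies $\mathrm{Re}\,\mathbf z_2\ge\mathbf 0$. Let $\mathbf P$ project onto the $b$-dimensional orthogonal complement of the range of $\mathbf X_1$.

*Step 1: The residual.* By Lemma 2(b), $\|\mathbf X_1^+\|\le4N/b$, and every diagonal entry of $(\mathbf X_1^\dagger\mathbf X_1)^{-1}$ is at most $2N/b\le2Q$. Every entry of $\mathbf X_1^+\mathbf w$ therefore has squared modulus at most $2\ell\sigma^2Q<1$. Hence $\mathbf a+(\mathbf X_1^+\mathbf w,\mathbf 0)$ is feasible, and
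$$\|\mathbf w-\mathbf H\mathbf z\|\le\|\mathbf P\mathbf w\|\le\sigma\sqrt{2b}. \tag{13}$$
It follows that $\|\mathbf P\mathbf X_2\mathbf z_2\|\le2\sigma\sqrt{2b}$.

*Step 2: Boundary symbols.* In an orthonormal basis of the range of $\mathbf P$, the matrix $\mathbf\Gamma=\sqrt{N/b}\,\mathbf P\mathbf X_2$ is $b\times b$ with independent $\mathcal{CN}(0,1/b)$ entries. Fix a small constant $\delta>0$. Let $V$ be spanned by the right singular vectors for its $\lfloor\delta b\rfloor$ smallest singular values. This subspace is uniformly distributed. By Lemma 2(c), $\|\mathbf\Gamma\mathbf x\|\ge(\delta/4)\|\mathbf x\|$ on $V^\perp$.

Let $\psi(\mathbf x)$ be the norm of the negative part of $\mathrm{Re}\,\mathbf x$. This function is 1-Lipschitz, and its mean on the unit sphere tends to $1/2$. It therefore exceeds $0.4$ at a uniform unit vector with probability $1-e^{-\Omega(b)}$. A $0.1$-net of the unit sphere of $V$ needs at most $21^{2\delta b}$ points. For small $\delta$, a union bound gives $\psi(\mathbf x)\ge0.3\|\mathbf x\|$ throughout $V$.

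Write $\mathbf z_2=\mathbf v+\mathbf v'$ with $\mathbf v\in V$ and $\mathbf v'\in V^\perp$. Since $\psi(\mathbf z_2)=0$, we have $0.3\|\mathbf v\|\le\|\mathbf v'\|$. Thus
$$\|\mathbf\Gamma\mathbf z_2\|\ge\|\mathbf\Gamma\mathbf v'\|\ge\frac{\delta}{20}\|\mathbf z_2\|,$$
and Step 1 gives $\|\mathbf z_2\|^2=O(\sigma^2N)$.

*Step 3: Interior symbols.* Lemma 2(a) and the bounds in Step 1 give $\|\mathbf X_1^+\mathbf X_2\|^2=O(N/b)$. Now
$$\mathbf z_1=\mathbf X_1^+\mathbf w-\mathbf X_1^+(\mathbf w-\mathbf H\mathbf z)-\mathbf X_1^+\mathbf X_2\mathbf z_2.$$
Using (13), we obtain
$$\|\mathbf z_1\|^2=O\!\left(\ell\sigma^2QN+\sigma^2N^2/b\right)=O(N/\ell).$$
Each wrongly rounded symbol contributes at least $1/4$ to $\|\mathbf z\|^2$. The symbol error rate is therefore $O(1/\ell)$. ∎
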